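\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Id}{{\bf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Restriction of toral eigenfunctions to generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Zhang conjectured that a normalized eigenfunction of frequency $\lambda$ on $\T^d$ has $L^2$ norm $O(\lambda^{m/2-1+\varepsilon})$ on each smooth submanifold of codimension $m\ge2$. For general submanifolds this is known when $m\geq (d+3)/2$. We prove the bound, without the $\varepsilon$, for almost every polynomial image of any given submanifold as soon as $m\geq400$, however large $d$ is. If $m\geq5\sqrt d$, affine images suffice. Sharp $L^p$ bounds on these submanifolds follow for all $p\geq2$.
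\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of Laplace eigenfunctions of $\T^d=\R^d/\Z^d$ along submanifolds. Write $e(s)=e^{2\pi is}$. When $\lambda^2$ is a positive integer, the eigenfunctions of frequency $\lambda$ are the sums
$$
\varphi(z)=\sum_{\xi\in\mathcal E_\lambda}a_\xi\, e(\xi\cdot z),\qquad \mathcal E_\lambda=\{\xi\in\Z^d:|\xi|=\lambda\}.
$$
Let $\Sigma\subset\T^d$ be a compact smooth submanifold, possibly with boundary, of dimension $k\geq1$ and codimension $m=d-k$. Denote by $A_p(\Sigma,\lambda)$ the least constant for which all these sums obey
\begin{equation}\label{defA}
\|\varphi\|_{L^p(\Sigma)}\leq A_p(\Sigma,\lambda)\,\|\varphi\|_{L^2(\T^d)}.
\end{equation}
Viewing $\varphi$ as a periodic function, we use the same notation for $\Sigma\subset\R^d$.

On any compact Riemannian manifold, Burq, G\'erard and Tzvetkov \cite{BGT} and R.~Hu \cite{Hu} proved the $L^2$ bound $O(\lambda^{(m-1)/2})$ for $m\geq3$. This is attained on the round sphere, but more should be true on the torus. For real analytic hypersurfaces, Bourgain and Rudnick \cite{BR} conjectured that $A_2$ is bounded, and they proved it for curved ones when $d=2,3$. In higher codimension, Huang and Zhang \cite{HZ} conjectured that
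\begin{equation}\label{conj}
A_2(\Sigma,\lambda)\leq C_{\Sigma,\varepsilon}\,\lambda^{\frac m2-1+\varepsilon}\qquad\text{for }m\geq2,
\end{equation}
and they verified this for rational totally geodesic submanifolds.

The closest earlier result is due to Zhang and Zhu \cite{ZZ}. They proved \eqref{conj} for every smooth $\Sigma$ when $d\geq5$ and
\begin{equation}\label{ZZrange}
m\geq\frac{d+3}2 .
\end{equation}
Their proof rests on a pointwise approximation of the kernel $\sum_{\xi\in\mathcal E_\lambda}e(\xi\cdot z)$. The remainder is $O(\lambda^{(d-1)/2+\varepsilon})$, and it has to be compared with $\lambda^{m-2}$. This explains \eqref{ZZrange}. As they point out, smaller codimensions call for a better use of cancellation.

The question also has a meaning for the periodic Schr\"odinger equation. Let $U_t$ be the Fourier multiplier on $\T^d$ with symbol $e(t|\xi|^2)$. By orthogonality in $t$, the loss-free bound
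\begin{equation}\label{goal}
A_2(\Sigma,\lambda)\leq C_\Sigma\,\lambda^{\frac m2-1}\qquad\text{for all }\lambda
\end{equation}
is equivalent to the trace estimate $\|U_tf\|_{L^2([0,1]\times\Sigma)}\leq C\|f\|_{H^{m/2-1}(\T^d)}$.

We prove \eqref{goal} far below the threshold \eqref{ZZrange}, for generic $\Sigma$. Let $M\subset\R^L$ be any compact smooth submanifold of dimension $k=d-m$, possibly with boundary. Let $\mathcal P_D$ be the space of polynomial maps $F:\R^L\to\R^d$ of degree at most $D$, equipped with Lebesgue measure. The case to keep in mind is $L=d$ and $F$ close to the identity, so that $F(M)$ is a small perturbation of $M$. No curvature condition is imposed on $M$.

Our first theorem treats large codimensions, where it is enough to move $M$ by an affine map.

\begin{theorem}\label{thm1}
Let $m\geq5\sqrt d$ and $D\geq1$. For almost every $F\in\mathcal P_D$ that embeds $M$, the submanifold $\Sigma=F(M)$ satisfies \eqref{goal}.
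\end{theorem}

The threshold $5\sqrt d$ is smaller than $(d+3)/2$ once $d\geq94$. The proof, given in Section \ref{large}, bounds the number of points of a generic submanifold that can be joined by the translations occurring in $U_t$.

With perturbations of higher degree, the threshold no longer depends on the dimension. This is our main result.

\begin{theorem}\label{thm2}
Let $m\geq400$ and $D\geq d$. For almost every $F\in\mathcal P_D$ that embeds $M$, the submanifold $\Sigma=F(M)$ satisfies \eqref{goal}.
\end{theorem}

Theorem \ref{thm2} is proved in Section \ref{moment}. There we estimate the norm of the restricted propagator by a trace whose length is comparable to $d$. The averaging over $F$ uses only polynomials in a single linear form. It therefore requires fine localization in just one direction, at a cost per factor that is independent of $d$.

The following two consequences are derived in Section \ref{cors}.

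\begin{corollary}\label{cor1}
Let $\Sigma$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}. For all $2\leq p\leq\infty$ and all $\lambda$,
$$
C_\Sigma^{-1}\lambda^{\frac{d-2}2-\frac kp}\leq A_p(\Sigma,\lambda)\leq C_\Sigma\,\lambda^{\frac{d-2}2-\frac kp}.
$$
\end{corollary}

\begin{corollary}\label{cor2}
Let $m\geq\min\{400,5\sqrt d\}$. Every smooth embedding $M\to\T^d$ is a $C^\infty$ limit of embeddings whose images satisfy \eqref{goal}.
\end{corollary}

\begin{remark}
These results fall short of the full conjecture \eqref{conj} in two ways. They exclude a null set of maps $F$, so they do not decide \eqref{conj} for a prescribed submanifold. They also leave out the codimensions below $\min\{400,5\sqrt d\}$. We have not optimized the constants.
\end{remark}

Several of our tools are borrowed. Dissecting the time circle and summing norms arc by arc is standard in discrete restriction theory; see Bourgain \cite{B} and Hu and Li \cite[Section 2]{HL}. Estimating the measure of the bad linear maps one configuration at a time goes back to projection theorems such as Kaufman's \cite{K}. Polynomial perturbations are used to express genericity by Sauer, Yorke and Casdagli \cite{SYC}. Bounding a norm by a long trace is the moment method of random matrix theory, as in \cite{FK}.

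\section{Reduction to Minor Arcs}\label{reduction}

The arguments of this section are deterministic. They reduce \eqref{goal}, for a graph, to an operator bound at times far from rationals with small denominator.

Points of $\R^d$ are written $z=(z',z'')\in\R^k\times\R^m$, and $r,R\geq1$ always denote powers of $2$. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $\lambda$, $r$, $R$, and of the time and translation parameters. Operator norms are taken on $L^2$.

Let $\Omega\subset\R^k$ be a closed cube of side at most $1$. Let $g$ be a smooth $\R^m$-valued function near $\Omega$, and put $X(x)=(x,g(x))$. Fix a real $\rho_0\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\rho_0(s-j)^2=1$, and set $\rho(\xi)=\prod_i\rho_0(\xi_i)$ and $\psi=\rho^2$. For $t\in\T$ and $v\in\T^d$, let $T_{r,t,v}$ be the operator on $L^2(\Omega)$ with kernel
\begin{equation}\label{defT}
r^{-m}\sum_{\xi\in\Z^d}\psi(\xi/r)\,e\big(t|\xi|^2+\xi\cdot(X(x)-X(y)+v)\big).
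\end{equation}
Define
$$
\cN(r,t)=\sup_v\|T_{r,t,v}\|.
$$
For $\Omega_1\subset\Omega$, let $E_r(\Omega_1)$ be the image in $\T^d$ of the closed $r^{-1}$-neighborhood of $X(\Omega_1)$, and let $E_r=E_r(\Omega)$. We write $\tau_vf=f(\cdot+v)$ and $e_h(z)=e(h\cdot z)$. Expanding $|\xi+h|^2$ gives the Galilean identity
\begin{equation}\label{gal}
U_t(e_hf)=e(t|h|^2)\,e_h\,\tau_{2th}U_tf,\qquad h\in\Z^d.
\end{equation}

We begin with two lemmas. The first allows us to lower the frequency scale.

\begin{lemma}\label{lemscale}
For measurable $\Omega_1\subset\Omega$,
\begin{equation}\label{thick1}
\|\Id_{\Omega_1}T_{r,t,v}\|\lesssim\sup_w\|\Id_{E_r(\Omega_1)+w}\,U_t\,\Id_{E_r}\|.
\end{equation}
Conversely,
\begin{equation}\label{thick2}
\sup_w\|\Id_{E_r+w}\,U_t\,\Id_{E_r}\|\lesssim\cN(r,t).
\end{equation}
In particular, $\cN(R,t)\lesssim\cN(r,t)\lesssim1$ for $r\leq R$. The constants depend on $g$ only through its Lipschitz constant.
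\end{lemma}

\begin{proof}
Define $S:L^2(\Omega)\to L^2(\T^d)$ by
$$
Sf(z)=r^{-m/2}\int_\Omega\sum_{\xi}\rho(\xi/r)\,e(\xi\cdot(z-X(y)))f(y)\,dy,
$$
so that
\begin{equation}\label{factor}
T_{r,t,v}=S^*\tau_vU_tS.
\end{equation}
By Poisson summation, the kernel of $S$ is $r^{d-m/2}\sum_{l\in\Z^d}\check\rho(r(z+l-X(y)))$. Split $\check\rho=\sum_j\rho_j$, where $\rho_j$ is supported in a unit ball $B(w_j,1)$ and $\sum_j\|\rho_j\|_\infty<\infty$. Accordingly $S=\sum_jS_j$.

The kernel of $S_j$ has $L^1$ norm $O(r^{m/2}\|\rho_j\|_\infty)$ in $y$ and $O(r^{-m/2}\|\rho_j\|_\infty)$ in $z$. Schur's test gives $\|S_j\|\lesssim\|\rho_j\|_\infty$, and so $\|S\|\lesssim1$. Moreover, $S_j$ maps functions supported in $\Omega_1$ to functions supported in $E_r(\Omega_1)+w_j/r$. Since $U_t$ commutes with translations, \eqref{thick1} follows from \eqref{factor}.

For \eqref{thick2}, take a Schwartz function $\eta\geq0$ with $\eta\geq1$ on $B(0,2)$ and with $\widehat\eta$ supported in $[-1,1]^d$. Put
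$$
W(z)=r^k\sum_{l\in\Z^d}\int_\Omega\eta\big(r(z+l-X(x))\big)\,dx.
$$
Then $0\leq W\lesssim1$ everywhere, $W\gtrsim1$ on $E_r$, and $W$ has spectrum in $[-r,r]^d$. It is enough to bound $\langle\tau_vU_t(Wf_1),Wf_2\rangle$ for $f_1,f_2\in L^2(\T^d)$, uniformly in $v$.

Insert the frequency partition $1=\sum_{\theta\in r\Z^d}\psi((\xi-\theta)/r)$. The term with index $\theta$ involves only the Fourier coefficients of $f_1$ and $f_2$ in $\theta+[-2r,2r]^d$, and these cubes have bounded overlap. By Cauchy--Schwarz we need only treat one term. By \eqref{gal} we may take $\theta=0$, at the price of changing $v$. Write $f_{i,w}(x)=f_i(X(x)+w)$. The term in question equals
$$
r^{2k+m}\iint_{\R^d\times\R^d}\eta(rw_1)\eta(rw_2)\,\big\langle T_{r,t,v+w_2-w_1}f_{1,w_1},f_{2,w_2}\big\rangle\,dw_1dw_2 .
$$
Another application of Cauchy--Schwarz gives
$$
\int\eta(rw)\|f_{i,w}\|_2\,dw\lesssim r^{-d/2}\Big(r^{-k}\int_{\T^d}W|f_i|^2\Big)^{1/2}\lesssim r^{-(d+k)/2}\|f_i\|_2 .
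$$
As $2k+m=d+k$, we obtain \eqref{thick2}. The last assertion follows because $E_R\subset E_r$ and $U_t$ is unitary.
\end{proof}

For the second lemma we recall H\"ormander's theorem \cite{H}. If $a\in C_c^\infty(\R^k\times\R^k)$ and $\Phi$ is a smooth real function with $\det\partial_x\partial_y\Phi\neq0$ on the support of $a$, then the operator with kernel $a(x,y)e(s\Phi(x,y))$ has norm $O(|s|^{-k/2})$.

\begin{lemma}\label{lemmajor}
Suppose that
\begin{equation}\label{nondeg}
\det\big(DX(x)^{\mathsf T}DX(y)\big)\neq0\qquad\text{for all }x,y\in\Omega.
\end{equation}
If $t=a/q+\beta$ with $0<|\beta|\leq R^{-1/2}$, then
\begin{equation}\label{majorest}
\cN(R,t)\lesssim q^{d/2}(R^2|\beta|)^{-m/6}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e(a|\xi|^2/q)=\sum_{l\in(\Z/q\Z)^d}c_l\,e(\xi\cdot l/q)$ with $\sum|c_l|^2=1$. Hence $\cN(R,t)\leq q^{d/2}\cN(R,\beta)$. We claim that
\begin{equation}\label{short}
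\cN(r,\beta)\lesssim(r^2|\beta|)^{-m/2}\qquad\text{if }0<|\beta|\leq r^{-1}.
\end{equation}
Take $v\in[0,1]^d$. By Poisson summation, the kernel of $T_{r,\beta,v}$ is
$$
r^{-m}\sum_{l\in\Z^d}G(X(x)-X(y)+v+l),\qquad G(z)=\int\psi(\xi/r)e(\beta|\xi|^2+\xi\cdot z)\,d\xi .
$$
For $|z|$ larger than a constant, integration by parts gives $|G(z)|\lesssim_N r^d(r|z|)^{-N}$ for every $N$. Thus all but $O(1)$ values of $l$ together contribute $O(r^{-m})$, which is acceptable.

For the remaining $l$, note that $G$ is the convolution of a constant multiple of $|\beta|^{-d/2}e(-|z|^2/4\beta)$ with a function whose $L^1$ norm is $O(1)$. For every $w\in\R^d$, the kernel $e(-|X(x)-X(y)+w|^2/4\beta)$ differs from $e(X(x)\cdot X(y)/2\beta)$ by a unimodular function of $x$ and a unimodular function of $y$. By \eqref{nondeg} and H\"ormander's theorem, its operator norm is $O(|\beta|^{k/2})$. This proves \eqref{short}.

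If $R^2|\beta|\leq1$, then \eqref{majorest} is trivial. If $R^{-2}<|\beta|\leq R^{-1}$, it follows from \eqref{short} with $r=R$. If $|\beta|>R^{-1}$, choose $r$ with $r\leq|\beta|^{-1}<2r$. Lemma \ref{lemscale} and \eqref{short} then give
$$
\cN(R,\beta)\lesssim|\beta|^{m/2}\leq(R^2|\beta|)^{-m/6},
$$
because $R^2\beta^4\leq1$.
\end{proof}

Now fix a number $\kappa$ with $0<\kappa\leq m/(4d)$, and set $K_r=\lceil r^\kappa\rceil$. Note that $\kappa<1/4$.

\begin{definition}
A time $t\in\T$ is \emph{$r$-minor} if $\dist(jt,\Z)\geq r^{-1/2}$ for all integers $1\leq j\leq4K_r$.
\end{definition}

\begin{proposition}\label{propred}
Let $m\geq25$. Assume that
\begin{equation}\label{minorest}
\cN(r,t)\lesssim r^{-9/4}\qquad\text{for all large $r$ and all $r$-minor $t$.}
\end{equation}
Then $X(\Omega)$ satisfies \eqref{goal}.
\end{proposition}

\begin{proof}
The hypothesis passes to subcubes of $\Omega$. Since $DX(x)^{\mathsf T}DX(x)$ is positive definite, we may subdivide $\Omega$ and assume \eqref{nondeg}. We may also assume that $\lambda$ is large. Choose $R$ comparable to $\lambda$ such that $\psi(\xi/R)\geq1/2$ on $\mathcal E_\lambda$. For $f\in L^2(\Omega)$,
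$$
\sum_{\xi\in\mathcal E_\lambda}\Big|\int_\Omega f(y)e(-\xi\cdot X(y))\,dy\Big|^2\leq2R^m\int_0^1e(-\lambda^2t)\langle T_{R,t,0}f,f\rangle\,dt .
$$
By duality, it therefore suffices to show that
\begin{equation}\label{timeint}
\int_0^1\cN(R,t)\,dt\lesssim R^{-2}.
\end{equation}

The $R$-minor times contribute $O(R^{-9/4})$. Any other time has the form
$$
t=\frac aq+\beta,\qquad(a,q)=1,\qquad q\leq4K_R,\qquad|\beta|<\frac1{qR^{1/2}} .
$$
We claim that such a time satisfies
\begin{equation}\label{qdecay}
\cN(R,t)\lesssim q^{-9d/m}.
\end{equation}
This is trivial for bounded $q$. For large $q$, let $r$ be the largest power of $2$ with $4K_r<q$. Then $r<R$ and $q\lesssim r^\kappa\leq r^{1/4}$. For $1\leq j\leq4K_r$ we have
$$
\dist(jt,\Z)\geq q^{-1}-R^{-1/2}\geq(2q)^{-1}\geq r^{-1/2},
$$
so $t$ is $r$-minor. Lemma \ref{lemscale} and \eqref{minorest} give $\cN(R,t)\lesssim r^{-9/4}\lesssim q^{-9/(4\kappa)}$, and \eqref{qdecay} follows.

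Combine \eqref{qdecay} with \eqref{majorest} and substitute $s=R^2|\beta|$. The arc around $a/q$ contributes at most a constant times
$$
R^{-2}\int_0^\infty\min\big\{q^{-9d/m},\,q^{d/2}s^{-m/6}\big\}\,ds\lesssim R^{-2}q^{-\frac dm(6-\frac{54}m)}\leq R^{-2}q^{-7/2}.
$$
Summing over $a$ and $q$ gives \eqref{timeint}.
\end{proof}

\section{Large Codimension Cases}\label{large}

This section contains the proof of Theorem \ref{thm1}. Both of its lemmas will be used again for Theorem \ref{thm2}.

Let $\Omega^*$ be a closed cube containing $\Omega$ in its interior, and let $Y:\Omega^*\to\R^L$ be smooth and bi-Lipschitz. Let $\cV$ be the finite dimensional space of functions $P\circ Y$, where $P$ is a real polynomial of degree at most $D$. We call $(\Omega,Y)$ a \emph{chart} if the coordinate functions $x_1,\dots,x_k$ belong to $\cV$.

\begin{lemma}\label{lemlocal}
Let $m\geq25$. Suppose that, for every chart, almost every $g\in\cV^m$ satisfies \eqref{minorest} for some $\kappa\in(0,m/(4d)]$. Then $F(M)$ satisfies \eqref{goal} for almost every $F\in\mathcal P_D$ that embeds $M$.
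\end{lemma}

\begin{proof}
Extend $M$ to a slightly larger manifold $M^*$ without boundary. Fix a countable family of closed coordinate balls $V$ whose interiors form a base for $M^*$. Say that $F$ is \emph{good on $V$} if
$$
\|\varphi\circ F\|_{L^2(V)}\leq C\lambda^{m/2-1}\|\varphi\|_{L^2(\T^d)}
$$
for some $C$ and all $\lambda$ and $\varphi$. These $F$ form a countable union of closed sets, hence a measurable set.

Write $F=(F',F'')$, and fix $F'$ such that $F'|_{M^*}$ is nonsingular at each point of $V$. Then $V$ is covered by finitely many sets $Y(\Omega)$, where $Y$ is a local inverse of $F'|_{M^*}$. Each $(\Omega,Y)$ is a chart, since $x=F'(Y(x))$. Also $F(Y(\Omega))$ is the graph of $g=F''\circ Y$, and $F''\mapsto g$ is a linear map onto $\cV^m$. By Proposition \ref{propred}, $F$ is good on $V$ for almost every $F''$.

Permutations of coordinates preserve the eigenspaces, so any $k$ components of $F$ can play the role of $F'$. By Fubini's theorem, almost every $F$ is good on every $V$ on which some $k$ of its components are nonsingular. If $F$ embeds $M$, then finitely many such $V$ cover $M$.
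\end{proof}

Fix a chart and a smooth, compactly supported probability density $\omega$ on $\cV^m$. Below, $\Prob$ and $\E$ refer to $g$ chosen with this density. It is enough to prove that \eqref{minorest} holds almost surely, because countably many sets $\{\omega>0\}$ cover $\cV^m$. The functions in the support of $\omega$ are uniformly Lipschitz, and the constants below are uniform over them.

If $J$ is a linear map from a Euclidean space into $\cV^m$, and $\chi$ is a probability density on that space, then translation invariance of Lebesgue measure gives
\begin{equation}\label{shift}
\E\,H(g)=\iint\chi(p)\,\omega(g+Jp)\,H(g+Jp)\,dp\,dg
\end{equation}
for bounded measurable $H$.

Write $K=K_r$, and let $\mathcal Q$ be the partition of $\Omega$ into $K^k$ congruent cubes. Define
\begin{equation}\label{defTheta}
\Theta_r=K^d\sup\big\{\|\Id_QT_{r,t,v}\|^2:\ Q\in\mathcal Q,\ v\in\T^d,\ t\text{ is $r$-minor}\big\},
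\end{equation}
with $\sup\emptyset=0$. This is a continuous function of $g$.

\begin{lemma}\label{lemrank}
There is a constant $C_0$ such that $\Theta_r\leq C_0K^k$ and, for each integer $a\geq1$,
\begin{equation}\label{tail}
\Prob\big(\Theta_r>C_0K^{a-1}\big)\lesssim r^{k+2}\big(K^dr^{-m/2}\big)^a .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Set
$$
Z(t)=\sup_{z\in E_r}\#\{h\in\Z^d:\ |h|_\infty\leq K,\ z+2th\in E_r\}.
$$
We first show that
\begin{equation}\label{block}
\|\Id_QT_{r,t,v}\|^2\lesssim K^{-d}Z(t).
\end{equation}
Any translate of $E_r(Q)$ lies in a ball of radius $O(1/K)$. A sum of $O(1)$ translated Fej\'er kernels, suitably normalized, gives a function $W\geq0$ with spectrum in $[-K,K]^d$ such that $W\geq1$ on this ball and $|\widehat W|\lesssim K^{-d}$. If $f$ is supported in $E_r$, then \eqref{gal} yields
\begin{align*}
\int W|U_tf|^2&\lesssim K^{-d}\sum_{|h|_\infty\leq K}|\langle e_hU_tf,U_tf\rangle|\\
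&\leq K^{-d}\sum_{|h|_\infty\leq K}\int|f(z-2th)|\,|f(z)|\,dz\leq K^{-d}Z(t)\|f\|_2^2 .
\end{align*}
Together with \eqref{thick1}, this proves \eqref{block}.

Next we discretize. Choose an $(rK)^{-1}$-net in the set of $r$-minor times and an $r^{-1}$-net in $\Omega$. They have $O(r^2)$ and $O(r^k)$ points respectively. Given an $r$-minor $t$ and a point $z$ attaining $Z(t)$, let $t_0$ and $x_0$ be net points such that $t_0$ is within $(rK)^{-1}$ of $t$ and $X(x_0)$ is within $O(1/r)$ of $z$ in $\T^d$. Put
$$
\Lambda=\{2t_0j+l:\ j,l\in\Z,\ |j|\leq K\}.
$$
As $t_0$ is $r$-minor, distinct pairs $(j,l)$ give points at distance at least $r^{-1/2}$. Also $\Lambda$ has $O(K)$ points in any interval of bounded length.

Each $h$ counted by $Z(t)$ produces a point $y\in\Lambda^d$, congruent to $2t_0h$ modulo $\Z^d$, with
\begin{equation}\label{hit}
|y|\lesssim1,\qquad|g(x_0+y')-g(x_0)-y''|\lesssim r^{-1}.
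\end{equation}
Different $h$ give different $y$. They also give different $y'$, since by \eqref{hit} and the separation of $\Lambda$ the point $y'$ determines $y''$. In particular $Z(t)\lesssim K^k$, which proves the first assertion. It remains to prove \eqref{tail} for $a\leq k$.

A subspace of $\R^k$ of dimension $i$ is a graph with bounded slopes over some $i$ of the coordinates. Hence, if $c>0$ is small, two points of $\Lambda^k$ that lie within $cr^{-1/2}$ of the subspace and agree in those coordinates must coincide. So only $O(K^i)$ of the points $y'$ lie that close to the subspace.

Suppose that $\Theta_r>C_0K^{a-1}$, with $C_0$ large. By \eqref{block}, for some $t_0$ and $x_0$ we can then choose, one after another, solutions $y_1,\dots,y_a\in\Lambda^d$ of \eqref{hit} such that
\begin{equation}\label{indep}
\dist\big(y_i',\operatorname{span}(y_1',\dots,y_{i-1}')\big)\geq cr^{-1/2},\qquad1\leq i\leq a.
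\end{equation}
There are $O(r^{k+2}K^{da})$ possibilities for $(t_0,x_0,y_1,\dots,y_a)$. Fix one of them, and apply \eqref{shift} with the perturbations $x\mapsto Bx$, where $B$ is uniform in $[0,1]^{m\times k}$. These belong to $\cV^m$ by the definition of a chart.

For $g+Bx$, condition \eqref{hit} confines each $By_i'$ to a ball of radius $O(r^{-1})$ whose center does not depend on $B$. Let $u_1,\dots,u_a$ be the Gram--Schmidt orthonormalization of $y_1',\dots,y_a'$. By \eqref{indep}, once $Bu_1,\dots,Bu_{i-1}$ are given, $Bu_i$ is confined to a ball of radius $O(r^{-1/2})$ in $\R^m$. The set of such $B$ therefore has measure $O(r^{-ma/2})$. Summing over the possibilities gives \eqref{tail}.
\end{proof}

We can now prove Theorem \ref{thm1}. Since $m\geq5\sqrt d$ and $d>m$, we have $m>25$. Take
$$
\kappa=\frac m{4d},\qquad a=\Big\lfloor\frac{4d}m\Big\rfloor+1 .
$$
The right side of \eqref{tail} is $O(r^{k+2-ma/4})=O(r^{k+2-d})=O(r^{-1})$. By the Borel--Cantelli lemma, almost surely $\Theta_r\leq C_0K^{a-1}$ for all large $r$. For $r$-minor $t$, summing over $Q\in\mathcal Q$ gives
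$$
\cN(r,t)^2\leq K^{k-d}\Theta_r\lesssim K^{a-1-m}\leq r^{-\frac{21m^2}{100d}}\leq r^{-21/4},
$$
where we used $a-1\leq4d/m\leq4m/25$. Thus \eqref{minorest} holds almost surely, and Lemma \ref{lemlocal} yields Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}\label{moment}

Let $m\geq400$ and $D\geq d$. In view of Theorem \ref{thm1}, we may assume that $m<5\sqrt d$. Then $d>6400$ and $m<d/16$, so
$$
k>6000,\qquad d<1.07k .
$$
We keep the notation of Section \ref{large} and choose
\begin{equation}\label{param}
b=\lfloor k/10\rfloor,\qquad n=12b,\qquad\kappa=1/b .
\end{equation}
Thus $n\leq1.2k$ and $d/b<11$. In particular $\kappa\leq m/(4d)$, as required. Note that $K$ is comparable to $r^{1/b}$.

Fix an $r$-minor time $t$ and a translation $v$, and write $T=T_{r,t,v}$. Let $T_l=T$ for odd $l$ and $T_l=T^*$ for even $l$. Then
\begin{equation}\label{expand}
\|T\|^n\leq\tr(TT^*)^{n/2}=\sum_{Q_1,\dots,Q_n\in\mathcal Q}\tr\big(\Id_{Q_1}T_1\cdots\Id_{Q_n}T_n\big).
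\end{equation}

Call $(Q_1,\dots,Q_n)$ \emph{spread} if there are indices $l_0,\dots,l_b$ whose cubes are at mutual distance at least $C_1/K$. The constant $C_1$ is chosen as follows. Given any points $w_0,\dots,w_b\in\R^L$, there is a unit vector $u$ with $|u\cdot(w_i-w_j)|\geq c|w_i-w_j|$ for all $i,j$, where $c=c(b,L)>0$. Indeed, a random unit vector has this property with positive probability. Apply this to the images under $Y$ of the centers of the cubes. Since $Y$ is bi-Lipschitz, for large $C_1$ every spread tuple admits a unit vector $u$ such that
\begin{equation}\label{sep}
|u\cdot Y(x)-u\cdot Y(y)|\geq1/K\qquad\text{for }x\in Q_{l_i},\ y\in Q_{l_j},\ i\neq j .
\end{equation}

The next lemma supplies the cancellation.

\begin{lemma}\label{lemspread}
For every spread tuple,
$$
\big|\E\tr\big(\Id_{Q_1}T_1\cdots\Id_{Q_n}T_n\big)\big|\lesssim r^{k+n-mb}K^{mb(b+1)/2}.
$$
\end{lemma}

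\begin{proof}
Split each $Q_l$ into $O(r)$ pieces, on each of which $u\cdot Y$ varies by at most $1/r$. These pieces do not depend on $g$. There are $O(r^n)$ ways to choose one nonempty piece $\Omega_l\subset Q_l$ for every $l$. It is therefore enough to prove, for each choice, that
\begin{equation}\label{slab}
\big|\E\tr\big(\Id_{\Omega_1}T_1\cdots\Id_{\Omega_n}T_n\big)\big|\lesssim r^{k-mb}K^{mb(b+1)/2}.
\end{equation}
Let $s_l$ be a value taken by $u\cdot Y$ on $\Omega_l$.

Write $\xi=(\xi',\nu)$ in \eqref{defT}. Since $\psi$ is a product, we have
$$
T=r^{-m}\sum_{\nu\in\Z^m,\ |\nu|_\infty\leq r}c_\nu\;e(\nu\cdot g)\,V\,e(-\nu\cdot g),
$$
where $|c_\nu|\leq1$ and $V$ is the compression to $L^2(\Omega)$ of a Fourier multiplier on $\T^k$. Neither $c_\nu$ nor $V$ depends on $g$, and $V$ has norm at most $1$ and rank $O(r^k)$. Let $V_l=V$ for odd $l$ and $V_l=V^*$ for even $l$. For bounded functions $f_1,\dots,f_n$,
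\begin{equation}\label{trbound}
|\tr(f_1V_1\cdots f_nV_n)|\lesssim r^k\prod_l\|f_l\|_\infty .
\end{equation}
Expanding every $T_l$, we bound the left side of \eqref{slab} by
\begin{equation}\label{sumnu}
r^{-mn}\sum_{\nu_1,\dots,\nu_n}\Big|\E\tr\prod_{l=1}^n\big(\Id_{\Omega_l}\,e(\mu_l\cdot g)\,V_l\big)\Big|,\qquad\mu_l=\nu_l-\nu_{l-1},\quad\nu_0=\nu_n .
\end{equation}

Now apply \eqref{shift} with $Jp=p(u\cdot Y)$. Here $p$ runs over the $\R^m$-valued polynomials of degree at most $b$ in one variable, and $\chi$ is a fixed smooth, compactly supported probability density on their coefficients. Note that $Jp\in\cV^m$, because $b\leq D$. The function $\omega_g(p)=\chi(p)\omega(g+Jp)$ vanishes unless $g$ lies in a fixed bounded set, and each of its derivatives is bounded uniformly in $g$ and $u$.

Write the trace in \eqref{sumnu} as an integral over $(x_1,\dots,x_n)\in\Omega_1\times\dots\times\Omega_n$. For fixed $g$, integration in $p$ multiplies the integrand by
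$$
G=\int\omega_g(p)\,e\Big(\sum_l\mu_l\cdot p(y_l)\Big)dp=\widehat{\omega_g}(-\zeta(y)),
$$
where
$$
y_l=u\cdot Y(x_l),\qquad\zeta(y)=\Big(\sum_{l=1}^n\mu_l\,y_l^{\,i}\Big)_{0\leq i\leq b}\in\R^{m(b+1)}.
$$
Put $y_l=s_l+z_l/r$, so that $|z_l|\leq1$. Since $|\mu_l|\lesssim r$, the difference $\zeta(y)-\zeta(s)$ and all its derivatives in $z$ are $O(1)$ on $[-2,2]^n$. Consequently each derivative of $G$ in $z$ is $O_N((1+|\zeta(s)|)^{-N})$ there, for every $N$. Multiplying by a smooth cutoff and expanding in a Fourier series, we get on $[-1,1]^n$
$$
G=\sum_{j\in\Z^n}\gamma_j\prod_{l=1}^ne(j_lz_l/4),\qquad\sum_j|\gamma_j|\lesssim_N(1+|\zeta(s)|)^{-N}.
$$
Each factor $e(j_lz_l/4)$ is a unimodular function of $x_l$ alone, so \eqref{trbound} applies term by term. After integrating in $g$, we see that \eqref{sumnu} is at most a constant times
\begin{equation}\label{sumzeta}
r^{k-mn}\sum_{\nu_1,\dots,\nu_n}(1+|\zeta(s)|)^{-N}.
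\end{equation}

It remains to count, for $H\geq1$, the tuples $(\nu_1,\dots,\nu_n)$ with $|\zeta(s)|\leq H$. Such a tuple is determined by $\nu_n$ and the $\mu_l$. There are $O(r^{m(n-b)})$ choices for $\nu_n$ and for the $\mu_l$ with $l\notin\{l_0,\dots,l_b\}$. For $1\leq i\leq b$, consider
$$
P_i(y)=(y-s_{l_0})\cdots(y-s_{l_{i-1}}).
$$
This polynomial has bounded coefficients, so $|\sum_l\mu_lP_i(s_l)|\lesssim H$. It vanishes at $s_{l_0},\dots,s_{l_{i-1}}$, and $|P_i(s_{l_i})|\geq K^{-i}$ by \eqref{sep}. Hence, once $\mu_{l_b},\dots,\mu_{l_{i+1}}$ have been chosen, there are $O((HK^i)^m)$ choices for $\mu_{l_i}$. Finally, $\mu_{l_0}$ is determined by $\sum_l\mu_l=0$. The number of tuples is therefore
$$
O\big(r^{m(n-b)}H^{mb}K^{mb(b+1)/2}\big).
$$
Taking $N>mb$ and summing over dyadic $H$ in \eqref{sumzeta}, we obtain \eqref{slab}.
\end{proof}

The tuples that are not spread are few, and Lemma \ref{lemrank} controls them. Combining the two cases gives the following moment bound.

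\begin{proposition}\label{propmoment}
For every $r$-minor $t$ and every $v$,
\begin{equation}\label{momentest}
\E\|T_{r,t,v}\|^n\lesssim r^{-d-2.9k}.
\end{equation}
\end{proposition}

\begin{proof}
There are at most $K^{kn}\lesssim r^{12k}$ spread tuples. By Lemma \ref{lemspread}, their contribution to the expectation of \eqref{expand} is
$$
O\big(r^{13k+n-m(b-1)/2}\big).
$$
Since $n\leq1.2k$ and $m(b-1)/2\geq20k-400$, the exponent is at most $-5.8k+400$. This is less than $-d-2.9k$.

If a tuple is not spread, then all its cubes lie within $C_1/K$ of at most $b$ of them. So there are $O(K^{kb})=O(r^k)$ such tuples. By \eqref{defTheta}, each operator $\Id_{Q_l}T_l\Id_{Q_{l+1}}$, with $Q_{n+1}=Q_1$, has norm at most $(K^{-d}\Theta_r)^{1/2}$. Its rank is $O(r^d)$. These tuples therefore contribute at most a constant times
\begin{equation}\label{heavy}
r^{k+d}K^{-dn/2}\,\E\,\Theta_r^{n/2}\leq r^{k-5d}\,\E\,\Theta_r^{n/2}.
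\end{equation}
Let $a_0=\lceil(k+2)/100\rceil$, so that $a_0\leq k/90$. From \eqref{param} we have
$$
K^{n/2+d}\,r^{-m/2}\lesssim r^{17-200}\leq r^{-100}.
$$
Lemma \ref{lemrank} now gives
$$
\E\,\Theta_r^{n/2}\lesssim K^{(a_0-1)n/2}+\sum_{a=a_0}^kr^{k+2}\big(K^{n/2+d}\,r^{-m/2}\big)^a\lesssim r^{6a_0}\leq r^{k/15}.
$$
Thus \eqref{heavy} is $O(r^{k-5d+k/15})$. As $d\geq k$, this is $O(r^{-d-2.9k})$.
\end{proof}

To finish the proof of Theorem \ref{thm2}, we must make \eqref{momentest} uniform in $v$ and $t$. For $f_1,f_2\in L^2(\Omega)$, the function $v\mapsto\langle T_{r,t,v}f_1,f_2\rangle$ is a trigonometric polynomial of degree at most $r$ in each variable. By Bernstein's inequality, its supremum is at most twice its maximum on a fixed grid of $O(r^d)$ points. Hence
$$
\E\,\cN(r,t)^n\lesssim r^{-2.9k}\qquad\text{for every $r$-minor $t$.}
$$
By \eqref{factor} and $\|S\|\lesssim1$, we also have $|\cN(r,t)-\cN(r,t')|\lesssim r^2|t-t'|$. Choose an $r^{-5}$-net of $O(r^5)$ points in the set of $r$-minor times. By Markov's inequality, the probability that $\cN(r,t)>r^{-9/4}$ at some point of this net is at most a constant times
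$$
r^{5+9n/4-2.9k}\leq r^{5-0.2k}\leq r^{-1}.
$$
This is summable over the powers of $2$. The Borel--Cantelli lemma and the Lipschitz bound in $t$ show that \eqref{minorest} holds almost surely. Theorem \ref{thm2} follows from Lemma \ref{lemlocal}.

\section{Proofs of the Corollaries}\label{cors}

We start with Corollary \ref{cor1}. For $d\geq5$, it is classical that $\#\mathcal E_\lambda$ is comparable to $\lambda^{d-2}$ for every positive integer $\lambda^2$; see \cite{G}. By Cauchy--Schwarz, $A_\infty(\Sigma,\lambda)\lesssim\lambda^{(d-2)/2}$. Together with \eqref{goal} and H\"older's inequality, this gives
$$
A_p\leq A_2^{2/p}A_\infty^{1-2/p}\lesssim\lambda^{\frac{d-2}2-\frac kp}.
$$
For the lower bound, fix $z_0\in\Sigma$ and take
$$
\varphi(z)=(\#\mathcal E_\lambda)^{-1/2}\sum_{\xi\in\mathcal E_\lambda}e(\xi\cdot(z-z_0)).
$$
Then $\|\varphi\|_2=1$, and $|\varphi|\gtrsim\lambda^{(d-2)/2}$ on the ball $|z-z_0|\leq1/(10\lambda)$. This ball meets $\Sigma$ in a set of measure $\gtrsim\lambda^{-k}$, which proves Corollary \ref{cor1}.

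For Corollary \ref{cor2}, extend the given embedding $X_0:M\to\T^d$ to a slightly larger manifold $M^*$. Cover $M$ by small closed coordinate balls $M_1,\dots,M_N\subset M^*$. For each $i$, choose a smooth map $X_i:M^*\to\R^d$ that agrees near $M_i$ with a lift of $X_0$. Put $\iota=(X_1,\dots,X_N)$, and let $\pi_i:\R^{dN}\to\R^d$ be the projection onto the $i$th block. The map $\iota$ embeds each $M_i$ in $\R^{dN}$.

For small $F\in\mathcal P_d$, with $L=dN$, the map $X_0+F\circ\iota$ embeds $M$ in $\T^d$. On $M_i$ it lifts to the embedding $(\pi_i+F)\circ\iota$. Apply Theorem \ref{thm1} or Theorem \ref{thm2} to each $\iota(M_i)$. For almost every small $F$, the estimate \eqref{goal} holds on all $N$ pieces, and hence on the image of $M$. Letting $F$ tend to $0$ through such maps proves Corollary \ref{cor2}.

\end{document}
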